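# The exact minimax risk of clustering under a tail bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jana, Fan and Kulkarni studied the clustering of $k$ groups whose centres are $\Delta$ apart and whose noise is only known to satisfy $P(\|w\|>x)\le G(x)$. They placed the minimax mislabeling risk between multiples of $G(\Delta/2+c)$ and $k^2G(\Delta/2-c')$. For light tails the ratio of these bounds is unbounded. We determine the risk up to a factor $1+o(1)$. For light tails it is $\kappa\,G(\Delta/2-s_G)$. The shift $s_G$ is the median of $G$ in the standard examples, and $\kappa=\cos\frac{\pi}{k+1}$ when the constraint on cluster sizes is inactive. For heavy tails, and for centred light-tailed noise, the risk is $G(\Delta/2)$, provided $d\ge2$ or $k$ is even. We also give a tail-oblivious algorithm that runs in time $O(n^2d)$ for every $k$, removes the factor $k^2$, and tolerates almost as many adversarial outliers as the smallest cluster has points.

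## 1. Model and previous results

We observe $Y_i=\theta_{z_i}+w_i\in\mathbb R^d$ for $i\le n$, with labels $z_i\in[k]$ and $k\ge2$. The assumptions are those of [1].

- The centres satisfy $\|\theta_g-\theta_h\|\ge\Delta$ for $g\ne h$.
- Each cluster $T_g=\{i:z_i=g\}$ has size $n_g\ge m:=\alpha n$.
- The $w_i$ are independent, and $P(\|w_i\|>x)\le G(x)$ for all $x\ge0$.

As in [1], the errors need not be centred or identically distributed. We set the scale $\sigma$ of [1] to $1$. To restore it, replace $\Delta$ by $\Delta/\sigma$.

The function $G:[0,\infty)\to[0,1]$ is nonincreasing and tends to $0$. Without loss of generality it is right-continuous. We put $G=1$ on the negative axis, write $G_-(x)$ for the left limit, and set $Q(v)=\min\{x\ge0:G(x)\le v\}$.

The loss is
$$\ell(\hat z,z)=\min_\varphi \tfrac1n\#\{i:\hat z_i\ne\varphi(z_i)\},$$
where $\varphi$ ranges over permutations of $[k]$. It satisfies the triangle inequality. The minimax risk is $\mathcal R=\inf_{\hat z}\sup E\,\ell(\hat z,z)$, with the supremum over all admissible centres, labels and noise laws. We write $\mathcal R_0$ for the same quantity under the additional constraint $Ew_i=0$.

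To my knowledge, the best previous bounds for general $G$ are those of Jana, Fan and Kulkarni [1], stated for bounded $k$ and $d$:
$$\frac{1-k\alpha-k/n}{12}\,G\Big(\frac\Delta2+c_G\Big)\le\mathcal R\le k^2G\Big(\frac\Delta2-c_{G,\alpha}\Big)+8ke^{-m/4}.\tag{1}$$
Their proof gives $c_{G,\alpha}=4Q(e^{-c/\alpha})$. Their lower bound assumes that $G$ is eventually convex and differentiable.

For Gaussian and sub-Gaussian noise the optimal error exponent is known [2, 3], also in the presence of outliers [4]. It is likewise known for certain parametric sub-exponential families [5]. These results determine the logarithm of the risk in narrower models. The polynomial-time guarantees of [6] assume bounded covariance instead of a bound on the norm, and are not comparable with ours.

## 2. New results

Define
$$S(\tau)=\tfrac12\inf\{a+b:\ a,b\ge0,\ G(a)+G(b)\le\tau\},\qquad s_G=S(1),$$
$$\kappa=\kappa(k,\alpha)=\max\Big\{\sum_{g=1}^{k-1}\sqrt{p_gp_{g+1}}:\ p_g\ge\alpha,\ \sum_gp_g=1\Big\}.$$
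Clearly $s_G\le Q(1/2)$. Uniform weights and the top eigenvalue of the path graph give
$$1-\frac1k\le\kappa\le\cos\frac\pi{k+1}.$$
The right inequality is an equality when $\alpha\le\frac2{k+1}\sin^2\frac\pi{k+1}$, because $p_g=\frac2{k+1}\sin^2\frac{\pi g}{k+1}$ is then feasible.

Call $G$ *regular* if it is continuous and positive, equals $1$ on $[0,x_0]$ for some $x_0\ge0$, and is $C^1$ with $G'<0$ on $(x_0,\infty)$.

**Theorem 1 (exact risk).** Fix $k\ge2$, $0<\alpha<1/k$ and a regular $G$. Let $\Delta\to\infty$, with $n$ and $d$ allowed to depend on $\Delta$.

**(a) Light tails.** Suppose $-G'(x)/G(x)\sim cx^\beta$ with $c,\beta>0$, and $n/\Delta^{3\beta+1}\to\infty$. Then
$$\mathcal R=(\kappa+o(1))\,G(\Delta/2-s_G).$$

**(b) Heavy tails.** Suppose $G$ is eventually convex, $G(x+1)/G(x)\to1$, and $n/\log(1/G(\Delta/2))\to\infty$. If $d\ge2$ or $k$ is even, then $\mathcal R=(1+o(1))\,G(\Delta/2)$.

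**(c) Centred light tails.** Suppose $G$ is as in (a) and $n/\Delta^{3\beta+3}\to\infty$. If $d\ge2$ or $k$ is even, then $\mathcal R_0=(1+o(1))\,G(\Delta/2)$.

In Section 5.1 we check that $s_G=Q(1/2)$ for polynomial, exponential and $\chi$ tails. For example, if $G(x)=e^{-x^2/2}$, $k=2$ and $n\gg\Delta^4$, then
$$\mathcal R\sim\tfrac12\exp\Big\{-\tfrac12\big(\Delta/2-\sqrt{2\log2}\big)^2\Big\}.$$
Both sides of (1) miss this value by a factor $e^{\Omega(\Delta)}$. Parts (a) and (c) show that a negative shift is unavoidable, and that it is caused by the absence of a centring assumption.

The next two theorems hold for all $n,k,d$ and all $G$. The algorithm is defined in Section 3. Its only parameters are $k$, $m$, an outlier level $\eta\in[0,1)$, and a quantile level $u\in(0,1)$ with default value $1/2$.

**Theorem 2 (upper bound).** Suppose an adversary sees the data and adds at most $\eta m$ points, and the loss is measured on the $n$ genuine points. The algorithm runs in time $O(n^2d)$ and has the following guarantees.

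**(a)** Suppose $\varepsilon>0$ and $a,b\ge0$ satisfy
$$G(a)\le1-u-u\eta-2\varepsilon,\qquad G(b)\le u-(1-u)\eta-2\varepsilon,\qquad\Delta>16\,Q(\varepsilon\alpha/8).$$
Then
$$E\,\ell(\hat z,z)\le G_-\Big(\frac{\Delta-a-b}2\Big)+(2k+1)e^{-2\varepsilon^2m}.$$

**(b)** If $\eta=0$, $u=1/2$ and $\Delta>16\,Q(\alpha/32)$, then
$$E\,\ell(\hat z,z)\le G_-\big(\Delta/2-Q(1/32)\big)+(k+1)e^{-m/4}.$$

The table compares this with [1]. Neither algorithm knows $G$, $\sigma$ or $\Delta$. The first three rows are for data without outliers.

| | [1] | Theorem 2 with $u=1/2$ |
|---|---|---|
| Prefactor | $k^2$ | $1$ |
| Shift | $4Q(e^{-c/\alpha})$ | $Q(1/2-2\varepsilon)$ |
| Separation | $Ck\,Q(e^{-ck^2/\alpha^2})$ | $16\,Q(\varepsilon\alpha/8)$ |
| Time | $(Ck^2/\alpha^2)^{k-1}n^2(d+\log n)$ | $O(n^2d)$ |
| Outliers, without a warm start | order $\alpha^2n/k$ | $\eta\alpha n$ for any $\eta<1$ |

For $G(x)=\min(1,x^{-p})$ and $\alpha\asymp1/k$, the required separation falls from $ke^{ck^4/p}$ to $O(k^{1/p})$.

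**Theorem 3 (lower bound).** Let $0<\varepsilon\le1/12$ and $\chi=1-2ke^{-\varepsilon^2m/2}$.

**(a)** Let $0\le s<S(1+\varepsilon)$ and $L=\Delta-2s\ge0$. Let $p$ be a probability vector with $(1-3\varepsilon)p_g\ge\alpha$ for all $g$. Then
$$\mathcal R\ge\frac{\chi}{2(1+\varepsilon)}\sum_{g<k}q_g,\qquad q_g=\min\Big\{\varepsilon p_g,\ \varepsilon p_{g+1},\ \inf_{0\le x\le L}\big[p_gG(x)+p_{g+1}G(L-x)\big]\Big\}.$$

**(b)** Suppose $k\alpha\le1-3\varepsilon$, and $d\ge2$ or $k$ is even. Then
$$\mathcal R\ge\frac\chi2\min\Big\{\varepsilon,\ \inf_{0\le x\le\Delta}[G(x)+G(\Delta-x)]\Big\}.$$

Together these show that $s_G$ is the correct shift for every regular tail, uniformly in $k$ and $d$.

**Corollary 4.** Let $G$ be regular, $\delta>0$ and $\bar c<1$. There is $\varepsilon=\varepsilon(G,\delta,\bar c)>0$ with the following property. If $k\alpha\le\bar c$, $\Delta>16Q(\varepsilon\alpha/8)$ and $\varepsilon^2m\ge2\log(15k)$, then
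$$\tfrac15\,G(\Delta/2-s_G+\delta)\le\mathcal R\le G(\Delta/2-s_G-\delta)+(2k+1)e^{-2\varepsilon^2m}.$$

We use the Hoeffding and Chernoff bounds [7]. If $B$ is a sum of $N$ independent indicators with $EB=\mu$, then
$$P(B\ge\mu+\varepsilon N)\le e^{-2\varepsilon^2N},\quad P(B\ge x)\le(e\mu/x)^x,\quad P(B\le(1-\varepsilon)\mu)\le e^{-\varepsilon^2\mu/2}.\tag{2}$$

## 3. The algorithm and the proof of Theorem 2

Put $t=\lceil(1+\eta)m/2\rceil$. Data points are counted with multiplicity, and ties are broken arbitrarily.

1. For each data point $x$, let $R(x)$ be the distance to its $t$-th nearest data point, counting $x$ itself.
2. Let $c_1$ be a data point minimizing $R$. For $i=2,\dots,k$, let $c_i$ be a data point maximizing
$$f(x)=\operatorname{dist}(x,\{c_1,\dots,c_{i-1}\})-2R(x).$$
3. Partition the data into the Voronoi cells $V_1,\dots,V_k$ of these seeds.
4. For each nonempty cell put $j=\lceil u|V_g|\rceil$. Let $M'_g(y)$ be the $j$-th smallest and $M''_g(y)$ the $j$-th largest of the distances from $y$ to the points of $V_g$. Give each data point $y$ the label $g$ minimizing $M_g(y)=\frac12(M'_g(y)+M''_g(y))$.

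For $u=1/2$, the score $M_g(y)$ is the median distance from $y$ to $V_g$. With linear-time selection the total cost is $O(n^2d)$.

Step 2 is a penalized form of Gonzalez's farthest-first traversal [8]. Nearest-neighbour radii are a classical outlier score [9]. They are also used in [1], and by Jiang and Zhou [10], who use the same neighbour rank for robust $k$-means. Seeding by density and distance together appears as a heuristic in [11]. Reassignment by median distance is due to Balcan, Blum and Gupta [12].

**Lemma 5.** Let $\varepsilon<(1-\eta)/2$ and $\Delta>16\rho$. Call a genuine point *core* if $\|w_i\|\le\rho$, and suppose at most $\varepsilon m$ genuine points are not core. Then, after renumbering the seeds, $\|c_g-\theta_g\|\le5\rho$ and $V_g$ contains all core points of cluster $g$.

*Proof.* Each cluster has at least $(1-\varepsilon)m>(1+\eta)m/2$ core points, hence at least $t$. So $R\le2\rho$ at core points. The remaining points, outliers included, number at most $(\varepsilon+\eta)m<t$. So every data point $x$ has a core point $x'$ with $\|x-x'\|\le R(x)$. In particular $c_1$ is within $3\rho$ of a centre.

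Suppose the current set $C$ has fewer than $k$ seeds, lying within $5\rho$ of distinct centres. Let $x$ be the next seed, and let $g$ be the cluster of $x'$. From
$$\operatorname{dist}(x,C)-2R(x)=f(x)\ge f(x')\ge\operatorname{dist}(x,C)-R(x)-4\rho$$
we get $R(x)\le4\rho$. Hence $\|x-\theta_g\|\le R(x)+\rho\le5\rho$.

If $\theta_g$ already had a seed, then $f(x)\le(R(x)+6\rho)-2R(x)\le6\rho$. But a core point of a cluster without a seed has $f\ge\Delta-10\rho>6\rho$. So $\theta_g$ is new, and the induction continues.

Finally, a core point is within $6\rho$ of its own seed and at least $\Delta-6\rho>6\rho$ from every other seed. ∎

Let $N_g(x)=\#\{i\in T_g:\|w_i\|>x\}$.

**Lemma 6.** In the setting of Lemma 5, suppose that for every $g$
$$N_g(a)<(1-u-u\eta-\varepsilon)n_g,\qquad N_g(b)<(u-(1-u)\eta-\varepsilon)n_g.\tag{3}$$
Then for every $y$ and $g$, with $D_g=\|y-\theta_g\|$,
$$D_g-b\le M'_g(y)\le D_g+a,\qquad D_g-a\le M''_g(y)\le D_g+b.\tag{4}$$
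In particular $|M_g(y)-D_g|\le(a+b)/2$.

*Proof.* Write $|V_g|=n_g-l_0+l_1+l_2$. Here $l_0$ counts points of cluster $g$ outside $V_g$, $l_1$ counts points of other clusters in $V_g$, and $l_2$ counts outliers in $V_g$. By Lemma 5, $l_0+l_1\le\varepsilon n_g$. Also $l_2\le\eta n_g$.

The number of points of $V_g$ farther than $b$ from $\theta_g$ is at most $N_g(b)+l_1+l_2$. This is less than $u|V_g|$, because
$$u|V_g|-l_1-l_2=un_g-ul_0-(1-u)(l_1+l_2)\ge(u-(1-u)\eta-\varepsilon)n_g.$$
Exchanging $u$ and $1-u$ shows that fewer than $(1-u)|V_g|$ points of $V_g$ are farther than $a$ from $\theta_g$.

By the triangle inequality, at most $j-1$ of the distances from $y$ lie outside $[D_g-b,D_g+b]$, and at least $j$ lie in $[D_g-a,D_g+a]$. These two facts give (4). ∎

*Proof of Theorem 2.* Suppose the hypotheses of both lemmas hold, and put $\bar s=(a+b)/2$. If $i\in T_g$ receives a label $h\ne g$, then
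$$\|w_i\|+\bar s\ge M_g(Y_i)\ge M_h(Y_i)\ge\Delta-\|w_i\|-\bar s.$$
So $\|w_i\|\ge\Delta/2-\bar s$. Hence $E\ell$ is at most $G_-(\Delta/2-\bar s)$ plus the probability that the hypotheses fail. The hypotheses involve only the genuine noise, so the adversary cannot affect this probability.

(a) Adding the conditions on $a$ and $b$ gives $\varepsilon\le(1-\eta)/4$. Take $\rho=Q(\varepsilon\alpha/8)$. By (2), the hypothesis of Lemma 5 fails with probability at most $(e/8)^{\varepsilon m}\le e^{-\varepsilon m}\le e^{-2\varepsilon^2m}$. Each of the $2k$ inequalities in (3) fails with probability at most $e^{-2\varepsilon^2m}$.

(b) Take $\varepsilon=1/4$, $\rho=Q(\alpha/32)$ and $a=b=Q(1/32)$. The hypothesis of Lemma 5 fails with probability at most $e^{-m/4}$. Condition (3) reads $N_g(a)<n_g/4$. For each $g$ it fails with probability at most $(e/8)^{n_g/4}\le e^{-m/4}$. ∎

**Remark (a quantile of order $\alpha$ is needed).** Let $\alpha\le\min(\frac1{4k},\frac1{64})$ and let $C$ be any constant. No procedure that is oblivious to $G$ and $\Delta$ satisfies the bound of Theorem 2(b) under the condition $\Delta>CQ(2\alpha)$.

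To see this, take $K>\max(C,4)$ and sample from the atoms $0,1,K,2K,\dots,(k-1)K$. Give mass $2\alpha$ to each of the last $k-1$ atoms, and split the rest equally between $0$ and $1$. Consider two labelings.

- The first merges $0$ and $1$. The noise is at most $1$ and $\Delta=K$, so the claimed risk is $o(1)$ as $n\to\infty$.
- The second uses the first $k$ atoms as centres. It assigns each point at the last atom to one of them at random, in proportion to their masses. The noise is nonzero with probability $2\alpha$, so $Q(2\alpha)=0$ and the claimed risk is $2\alpha+o(1)$.

With probability tending to $1$, both labelings are admissible and are at distance at least $1/4$. This contradicts the triangle inequality.

## 4. Proof of Theorem 3

We construct a single data distribution with two admissible explanations. This is in the spirit of Le Cam's two-point method and of Huber's minimax bias argument [13].

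**Lemma 7.** Let $\theta^+$ and $\theta^-$ be $\Delta$-separated configurations. Let $(Z^+,Z^-,Y)$ be a random element of $[k]^2\times\mathbb R^d$, and put $\gamma_g=P(Z^+=Z^-=g)$. Suppose that for both signs, all $g$ and all $x\ge0$,
$$P(\|Y-\theta_g^\pm\|>x\mid Z^\pm=g)\le G(x),\qquad(1-2\varepsilon)\gamma_g\ge\alpha,\qquad P(Z^+=g\ne Z^-)\le\gamma_g/10.$$
Then $\mathcal R\ge\frac\chi2P(Z^+\ne Z^-)$. If also $E[Y\mid Z^\pm=g]=\theta_g^\pm$ for all $g$, the same bound holds for $\mathcal R_0$.

*Proof.* Take $n$ independent copies $(z_i^+,z_i^-,Y_i)$. Let
$$C_g=\#\{i:z_i^+=z_i^-=g\},\qquad B_g=\#\{i:z_i^+=g\ne z_i^-\},$$
and let $\mathcal A$ be the event that $C_g\ge\max(m,B_g)$ for all $g$.

Conditionally on $z^+$, the errors $Y_i-\theta^+_{z_i^+}$ are independent and obey the tail bound. On $\mathcal A$ the vector $z^+$ is admissible. So for any estimator, $E[\ell(\hat z,z^+)1_{\mathcal A}]$ is at most its worst-case risk. The same holds for $z^-$.

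On $\mathcal A$, every row of the confusion matrix of $(z^+,z^-)$ is largest on the diagonal. Hence $n\ell(z^+,z^-)=\#\{i:z_i^+\ne z_i^-\}$ there. By the triangle inequality and exchangeability,
$$2\mathcal R\ge P(Z^+\ne Z^-)\,P(\mathcal A\mid z_1^+\ne z_1^-).$$

We may assume $\chi>0$, so that $\varepsilon^2m\ge2$. Condition on $z_1^+\ne z_1^-$.

- $C_g$ is binomial with mean $(n-1)\gamma_g\ge(1-\varepsilon)n\gamma_g\ge m$. By (2), $C_g\ge(1-2\varepsilon)n\gamma_g\ge m$ except with probability $e^{-\varepsilon^2m/2}$.
- By (2), $B_g\le1+n\gamma_g/2\le(1-2\varepsilon)n\gamma_g$ except with probability $(e/5)^{n\gamma_g/2}\le e^{-\varepsilon^2m/2}$.

So the conditional probability of $\mathcal A$ is at least $\chi$. In the centred case all the conditional models have mean-zero noise, and the same argument applies. ∎

**Lemma 8.** Let $A,B\ge0$ be nonincreasing right-continuous functions, and suppose $0\le q\le A(x)+B(L-x)$ on $[0,L]$. Then there is a measure $\nu$ of mass $q$ on $[0,L]$ such that, for all $x\ge0$,
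$$\nu\{y:y>x\}\le A(x),\qquad\nu\{y:L-y>x\}\le B(x).$$

*Proof.* Set $\nu[0,y]=(q-A(y))_+$ for $0\le y<L$, and $\nu[0,L]=q$. The first bound is immediate. For $0\le y<L-x$ we have $\nu[0,y]\le B(L-y)\le B(x)$. Letting $y\uparrow L-x$ gives the second. ∎

*Proof of Theorem 3(a).* Work on a line, with $\theta_g^-=g\Delta$ and $\theta_g^+=g\Delta+2s$.

Since $s<S(1+\varepsilon)$, we have $G(x)+G(2s-x)>1+\varepsilon$ on $[0,2s]$. In particular $G>\varepsilon$ there. Apply Lemma 8 twice.

- With $A=B=(G-\varepsilon)_+/(1-\varepsilon)$, it gives a probability measure $\mu_g$ on $[\theta_g^-,\theta_g^+]$.
- With $A=p_gG$ and $B=p_{g+1}G$, it gives a measure $\nu_g$ of mass $q_g$ on $[\theta_g^+,\theta_{g+1}^-]$.

Put $q=\sum_gq_g\le\varepsilon$, and let $(Z^+,Z^-,Y)$ have the law
$$\frac1{1+q}\Big[\sum_{g\le k}p_g\,\delta_{(g,g)}\otimes\mu_g+\sum_{g<k}\delta_{(g,g+1)}\otimes\nu_g\Big].$$
Given $Z^+=g$, the law of $Y$ is proportional to $p_g\mu_g+\nu_g$. Given $Z^-=g$, it is proportional to $p_g\mu_g+\nu_{g-1}$. Here $\nu_0=\nu_k=0$. In either case let $q'\le\varepsilon p_g$ be the mass of the second term.

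We bound the unnormalized mass farther than $x$ from the corresponding centre $\theta_g^\pm$. For $x\ge2s$ it is at most $p_gG(x)$. For $x<2s$ it is at most
$$p_g\frac{G(x)-\varepsilon}{1-\varepsilon}+q'=(p_g+q')G(x)-(1-G(x))\Big(\frac{\varepsilon p_g}{1-\varepsilon}-q'\Big)\le(p_g+q')G(x).$$
So the tail condition of Lemma 7 holds. Moreover $\gamma_g=p_g/(1+q)$, which gives $(1-2\varepsilon)\gamma_g\ge(1-3\varepsilon)p_g\ge\alpha$ and $P(Z^+=g\ne Z^-)\le\varepsilon\gamma_g$. Since $P(Z^+\ne Z^-)=q/(1+q)$, Lemma 7 completes the proof. ∎

*Proof of Theorem 3(b).* Let $q$ be the minimum in the statement, and take $\theta^+=\theta^-=\theta$. If $k$ is even, put $\theta_g=g\Delta$ on a line and join the centres in consecutive pairs. Otherwise use the vertices and edges of a regular $k$-gon of side $\Delta$. On each edge $\{g,h\}$ put a measure $\nu_{gh}=\nu_{hg}$ of mass $q$, given by Lemma 8 with $A=B=G$.

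Draw $Z^+=g$ uniformly. With probability $1-q$, set $Z^-=g$ and $Y=\theta_g$. Otherwise let $Z^-$ be a uniform neighbour $h$ of $g$, and draw $Y$ from $\nu_{gh}/q$.

This law is symmetric in $Z^+$ and $Z^-$, and it satisfies the tail condition. We have $\gamma_g=(1-q)/k$ and $P(Z^+=g\ne Z^-)=q/k$. Since $q\le\varepsilon\le1/12$, Lemma 7 applies. ∎

## 5. Proofs of Corollary 4 and Theorem 1

### 5.1 The shift

Let $G$ be regular. By compactness the infimum defining $s_G$ is attained, say at $(a_*,b_*)$. Since $G>0$, both $a_*$ and $b_*$ exceed $x_0$. Minimality then gives $G(a_*)+G(b_*)=1$. Put $u_*=G(b_*)\in(0,1)$.

As $G'<0$ near $a_*$ and $b_*$, for small $\varepsilon$ there are $a\ge a_*$ and $b\ge b_*$ with
$$G(a)=1-u_*-2\varepsilon,\qquad G(b)=u_*-2\varepsilon,\qquad\bar s:=\frac{a+b}2=s_G+O(\varepsilon).\tag{5}$$

Let $c_0>0$ be the minimum of $-G'$ on $[Q(3/4),2s_G+1]$. We claim that for small $\varepsilon$,
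$$S(1+\varepsilon)>s_G-\varepsilon/c_0\ge0.\tag{6}$$
Indeed, suppose $x\ge y\ge0$, $x+y\le2s_G$ and $G(x)+G(y)\le1+\varepsilon$. Then $G(x)\le3/4$, so $x\in[Q(3/4),2s_G]$. Hence $G(x+\varepsilon/c_0)+G(y)\le1$, which forces $x+y\ge2s_G-\varepsilon/c_0$. This proves (6).

*Proof of Corollary 4.* Take $\varepsilon$ small. The upper bound is Theorem 2(a) with $\eta=0$, $u=u_*$ and (5).

For the lower bound use Theorem 3(a) with $p_g=1/k$ and $s=s_G-\varepsilon/c_0$. One of $x$ and $L-x$ is at most $L/2$, so $kq_g\ge\min\{\varepsilon,G(\Delta/2-s)\}$. Since $s\le Q(1/2)\le Q(\varepsilon\alpha/8)<\Delta/16$, this minimum equals $G(\Delta/2-s)$. Finally $\chi\ge13/15$ and $(1-1/k)/(2+2\varepsilon)\ge3/13$. ∎

**When the shift is the median.** If $G$ is convex on $[x_0,\infty)$, then $G(s_G)\le\frac12(G(a_*)+G(b_*))=\frac12$. So $s_G=Q(1/2)$. This covers $\min(1,x^{-p})$ and $e^{-x}$.

Now let $G$ be the tail of the $\chi$ distribution with $\nu\ge1$ degrees of freedom, and let $\mu$ be its median. The case $\nu=2$ is $e^{-x^2/2}$. Put $F(x)=G(\mu+x)+G(\mu-x)$. On $[0,\mu)$, the derivative $F'$ has the sign of $2\mu x-(\nu-1)\log\frac{\mu+x}{\mu-x}$. This function is concave and vanishes at $0$, so $F'$ never changes sign from negative to positive. Thus $F\ge\min(F(0),F(\mu))=1$ on $[0,\mu]$. Since $G$ is strictly decreasing, $s_G=\mu$.

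In all these cases we may take $u_*=1/2$.

### 5.2 Proof of Theorem 1(b)

The upper bound is Theorem 2(b), since $G(\Delta/2-C)\sim G(\Delta/2)$ for fixed $C$ and $e^{-m/4}=o(G(\Delta/2))$. So the tail-oblivious algorithm attains the exact constant.

For the lower bound, let $G$ be convex on $[x_1,\infty)$ and let $x\le\Delta/2$. If $x\ge x_1$, convexity gives $G(x)+G(\Delta-x)\ge2G(\Delta/2)$. If $x<x_1$, then $G(x)\ge G(x_1)\ge2G(\Delta/2)$ for large $\Delta$. Now apply Theorem 3(b) with a small fixed $\varepsilon$. ∎

### 5.3 The lower bound in Theorem 1(a)

Let $\lambda=-G'(\Delta/2)/G(\Delta/2)\asymp\Delta^\beta$. Integrating $-G'/G$ gives $\log(1/G(x))\asymp x^{\beta+1}$. For any $r'=\Delta/2+O(1)$ it also gives
$$G(r'+\tau/\lambda)=(e^{-\tau}+o(1))\,G(r'),\qquad G(r'+\delta)=o(G(r')).\tag{7}$$
The first relation is uniform over bounded $\tau$, and the second holds for fixed $\delta>0$. Consequently, for fixed $p,p'>0$,
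$$\inf_{0\le x\le2r'}\big[pG(x)+p'G(2r'-x)\big]=(2\sqrt{pp'}+o(1))\,G(r').\tag{8}$$
To see this, write $x=r'+\tau/\lambda$ and fix a large $T$. For $|\tau|\le T$, use (7) and $\min_\tau(pe^{-\tau}+p'e^\tau)=2\sqrt{pp'}$. For $|\tau|>T$, the expression is at least $\min(p,p')G(r'-T/\lambda)$, which exceeds $2\sqrt{pp'}\,G(r')$.

Put $r=\Delta/2-s_G$, $\omega=n/\Delta^{3\beta+1}$ and $\varepsilon=\lambda^{-1}\max(\omega^{-1/4},\Delta^{-1})$. Then $\varepsilon^2n\gg\Delta^{\beta+1}$, and $\varepsilon$ is bounded below by a fixed power of $1/\Delta$. Therefore
$$\varepsilon\lambda\to0,\qquad G(\Delta/17)=o(\varepsilon),\qquad e^{-\varepsilon^2m/2}=o(G(\Delta/2)).\tag{9}$$

Fix a probability vector $p$ with all $p_g>\alpha$. By (6), Theorem 3(a) applies with $s=s_G-\varepsilon/c_0$. By (7)–(9), $q_g=(2\sqrt{p_gp_{g+1}}+o(1))G(r)$. Hence
$$\liminf\mathcal R/G(r)\ge\sum_{g<k}\sqrt{p_gp_{g+1}}.$$
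Since $\alpha<1/k$, the supremum over such $p$ is $\kappa$. ∎

### 5.4 The upper bound in Theorem 1(a)

Take $\eta=0$, $u=u_*$, and $a,b,\bar s$ as in (5). Theorem 2(a), with (7) and (9), already gives risk at most $(1+o(1))G(r)$. So whenever $s_G=Q(1/2)$, the tail-oblivious algorithm is asymptotically within a factor $1/\kappa\le k/(k-1)$ of the minimax risk.

To reach $\kappa$, change Step 4 so that it minimizes $M_g(y)-\lambda^{-1}\log|V_g|$. We show that errors of leading order can then occur only along a union of directed paths.

Fix an admissible model and put $p_g=n_g/n$. All $O$ and $o$ terms below are uniform over models and dimensions.

**A deterministic graph.** Let $\vartheta=\sqrt{1-1/(16k^2)}$. Fix $0<\delta<\min(1,a_*)$ such that
$$2G(a_*)-2\delta-G(a_*-\delta)>G\big((a_*-\delta)/\vartheta\big).\tag{10}$$
This is possible because at $\delta=0$ the inequality reads $G(a_*)>G(a_*/\vartheta)$.

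Let $P_g$ be the average of the laws of $w_i$ over $i\in T_g$. Call a unit vector $v$ *extreme for $g$* if
$$P_g\{w:\langle w,v\rangle>a_*-\delta\}\ge G(a_*)-\delta.$$
Put $v_{gh}=(\theta_g-\theta_h)/\|\theta_g-\theta_h\|$. Draw an arc $g\to h$ if $\|\theta_g-\theta_h\|\le\Delta+1$ and $v_{gh}$ is extreme for both $g$ and $h$.

**Claim 1.** For large $\Delta$, the arcs form vertex-disjoint directed paths.

*Proof.* Let $v$ and $v'$ be extreme for $g$. The two half-spaces in the definition lie in $\{\|w\|>a_*-\delta\}$. So their intersection has $P_g$-measure at least the left side of (10). If $\|v-v'\|\ge1/(2k)$, then $\|v+v'\|/2\le\vartheta$, and the intersection lies in $\{\|w\|>(a_*-\delta)/\vartheta\}$. This contradicts (10).

Hence any two arcs with a common vertex have directions within $1/(2k)$ of each other. If two arcs left the same vertex, or entered the same vertex, their other endpoints would be within $\Delta/(2k)+2<\Delta$ of each other. This is impossible.

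Along a directed cycle, all directions would be within $1/2$ of the first, and so would have positive inner product with it. This is also impossible, because the vectors $\theta_g-\theta_h$ sum to zero around a cycle. ∎

Concatenating the paths gives an ordering of $[k]$. Therefore
$$\sum_{g\to h}\sqrt{p_gp_h}\le\kappa.\tag{11}$$

**A good event.** Let $K=Q(\delta/2)$ and
$$W_{gh}=\{w:\langle w,v_{gh}\rangle>a_*-\delta\}\cup\{w:\|w\|>K\}.$$
Let $\mathcal E$ be the event that the hypotheses of Lemmas 5 and 6 hold with $\rho=\Delta/17$, and that
$$\#\{i\in T_f:w_i\in W_{gh}\}\le(P_f(W_{gh})+\varepsilon)\,n_f\quad\text{for all }g\ne h,\ f\in\{g,h\}.\tag{12}$$
By (2) and (9), $P(\mathcal E^c)=o(G(r))$. On $\mathcal E$ we have $\big||V_g|-n_g\big|\le\varepsilon n_g$.

**Claim 2.** For large $\Delta$, the following holds on $\mathcal E$. If $i\in T_g$ receives a label $h\ne g$, then
$$\|w_i\|\ge r+\frac{\log(p_g/p_h)}{2\lambda}-O(\varepsilon).\tag{13}$$
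If moreover $\|w_i\|\le r+\delta/10$, then $g\to h$ is an arc.

*Proof.* Put $y=Y_i$, so that $D_g=\|w_i\|$. By Lemma 6, the triangle inequality and the separation of the centres, the following four numbers are nonnegative:
$$\xi_1=D_g+\bar s-M_g(y),\qquad\xi_2=M_h(y)-D_h+\bar s,$$
$$\xi_3=D_g+D_h-\|\theta_g-\theta_h\|,\qquad\xi_4=\|\theta_g-\theta_h\|-\Delta.$$
The labeling rule gives $M_g(y)-M_h(y)\ge\lambda^{-1}\log(|V_g|/|V_h|)$. Hence
$$0\le\xi_1+\xi_2+\xi_3+\xi_4\le2(D_g-r)-\lambda^{-1}\log(p_g/p_h)+O(\varepsilon),$$
which proves (13).

Now suppose $D_g\le r+\delta/10$. Then each of the four numbers is at most $\delta/4$ for large $\Delta$. In particular $\|\theta_g-\theta_h\|\le\Delta+1$, and both $D_g$ and $D_h$ equal $\Delta/2+O(1)$.

By the parallelogram law, $y$ is within $O(\sqrt\Delta)$ of the midpoint of $\theta_g$ and $\theta_h$. So the unit vectors from $y$ to $\theta_g$ and to $\theta_h$ are $v_{gh}+o(1)$ and $-v_{gh}+o(1)$. It follows that, uniformly over $\|w\|\le K$,
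$$\|\theta_g+w-y\|=D_g+\langle w,v_{gh}\rangle+o(1),\qquad\|\theta_h+w-y\|=D_h-\langle w,v_{gh}\rangle+o(1).\tag{14}$$

By (4), all the brackets below are nonnegative:
$$2\xi_1=(D_g+a-M_g')+(D_g+b-M_g''),\qquad2\xi_2=(M'_h-D_h+b)+(M''_h-D_h+a).$$
Hence $M'_g(y)\ge D_g+a_*-\delta/2$ and $M''_h(y)\le D_h-a_*+\delta/2$. By the definition of these order statistics:

- at least $(1-u)|V_g|$ points of $V_g$ are at distance at least $D_g+a_*-\delta/2$ from $y$;
- at least $(1-u)|V_h|$ points of $V_h$ are at distance at most $D_h-a_*+\delta/2$ from $y$.

For each $f\in\{g,h\}$, at least $(1-u-2\varepsilon)n_f$ of these points belong to cluster $f$. By (14), their noise vectors lie in $W_{gh}$. Then (12) and $1-u=G(a_*)$ give
$$P_f\{\langle w,v_{gh}\rangle>a_*-\delta\}\ge G(a_*)-3\varepsilon-\delta/2\ge G(a_*)-\delta.$$
So $v_{gh}$ is extreme for both clusters. ∎

The graph is deterministic. Claim 2 and the tail bound therefore give
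$$E\ell\le\sum_{g\to h}p_g\,G\Big(r+\frac{\log(p_g/p_h)}{2\lambda}-O(\varepsilon)\Big)+G(r+\delta/10)+P(\mathcal E^c).$$
By (7) and (9), the right side equals $\big(\sum_{g\to h}\sqrt{p_gp_h}+o(1)\big)G(r)$. By (11), this is at most $(\kappa+o(1))G(r)$. ∎

### 5.5 Proof of Theorem 1(c)

Put $\omega=n/\Delta^{3\beta+3}$ and $\varepsilon=(\lambda\Delta)^{-1}\max(\omega^{-1/4},\Delta^{-1})$. Then (9) still holds, and $\varepsilon\Delta\lambda\to0$.

*Lower bound.* Use the construction in the proof of Theorem 3(b). By (8), $q=(2+o(1))G(\Delta/2)$. The conditional noise mean $\bar w_g$ has norm at most $q\Delta=o(1)$.

Let $\mu=Q(1/2)>0$. If $\bar w_g\ne0$, move conditional mass $\|\bar w_g\|/\mu$, within the event $\{Z^+=Z^-=g\}$, from $\theta_g$ to $\theta_g-\mu\bar w_g/\|\bar w_g\|$. The noise is now centred under both labelings. Its tail is unchanged for $x\ge\mu$. For $x<\mu$ the tail is at most $q+q\Delta/\mu\le1/2\le G(x)$. Lemma 7 gives $\mathcal R_0\ge(1-o(1))G(\Delta/2)$.

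*Upper bound.* Let $\rho=\Delta/17$, and run Steps 1 and 2 with $\eta=0$. Let $\hat\theta_g$ be the mean of the data points within $6\rho$ of $c_g$.

Suppose the hypothesis of Lemma 5 holds. The points averaged are then the core points of cluster $g$, together with at most $\varepsilon m$ further points, each within $11\rho$ of $\theta_g$. Therefore
$$\|\hat\theta_g-\theta_g\|\le\frac{\|\Sigma_g\|+11\rho\varepsilon n_g}{(1-\varepsilon)n_g},\qquad\Sigma_g=\sum_{i\in T_g}w_i1\{\|w_i\|\le\rho\}.$$

Since $Ew_i=0$,
$$\|E\Sigma_g\|\le n_g\Big(\rho G(\rho)+\int_\rho^\infty G\Big)=o(\varepsilon n_g).$$
Independence gives $E\|\Sigma_g-E\Sigma_g\|\le\rho\sqrt{n_g}=o(\varepsilon\rho n_g)$. Changing one $w_i$ changes $\|\Sigma_g\|$ by at most $2\rho$. So McDiarmid's inequality [7] gives
$$P\big(\|\Sigma_g\|>E\|\Sigma_g\|+\varepsilon\rho n_g\big)\le e^{-\varepsilon^2n_g/2}.$$

Thus $\max_g\|\hat\theta_g-\theta_g\|=O(\varepsilon\Delta)=o(1/\lambda)$ outside an event of probability $o(G(\Delta/2))$. Labeling each point by its nearest $\hat\theta_g$ then errs only if $\|w_i\|\ge\Delta/2-o(1/\lambda)$. By (7), the risk is at most $(1+o(1))G(\Delta/2)$. ∎

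## 6. Scope

The lower bounds use noise laws that are identical within each cluster but differ between clusters, as the model allows. We do not determine the risk when all clusters must share one law.

The rule attaining the constant $\kappa$ uses $u_*$ and $\lambda$, and the rule in Theorem 1(c) uses $\Delta$. For exactly exponential tails, Corollary 4 gives the risk up to a constant factor once $n\gg\Delta$, and the sharp constant remains open.
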